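# A Fuchsian system for correlators of the symmetric product orbifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a linear system of Knizhnik–Zamolodchikov type, in the physical cross-ratio, for the large $N$ four-point function of single-cycle twist fields of arbitrary lengths. Its two constant residue matrices are given by a closed formula whose evaluation requires no covering map and no root of a polynomial. The construction extends to all twisted primaries whose seed correlator obeys a Fuchsian system. For bare twist fields and generic central charge, the rank is the smallest possible and single-valuedness fixes the gauge invariant correlator up to normalisation. We also find a Regge symmetry relating correlators with different twists.

## 1 Introduction

Symmetric product orbifolds are among the few holographic conformal field theories whose unprotected correlators can be studied analytically. Their $1/N$ expansion is organised by the genus of a branched cover of the sphere [1, 2], and for tensionless strings on $\mathrm{AdS}_3$ this cover is the worldsheet [3].

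Twist field correlators were first computed with the stress-tensor method [4] and the covering space method [1], see also [2, 5]. Dei and Eberhardt [6] then derived them from the null vector $L_{-1/w}\sigma_w=0$. For each genus zero covering map they obtained a first order differential equation, and solved it in terms of the Laurent coefficients of that map. The solution was later identified with a tau function on Hurwitz space [7].

These results take the covering map as input. For twists $w_1,\dots,w_4$ and a given cross-ratio $u$, the physical correlator is a sum over

$$H=\min_j\, w_j(n+1-w_j)\ ,\qquad n=\tfrac12(w_1+w_2+w_3+w_4)-1 \tag{1.1}$$

maps [8], and finding them means solving an equation of degree $H$. That equation has been described through Heun polynomials [2], studied in [9], and written as a determinant [10]. If one of the twists equals two, its solutions have a rational parametrisation by Jacobi polynomials [11]. In [12] this was used to integrate correlators over $u$ without solving the equation. In general no rational parametrisation exists, as happens already for four fields of twist three.

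One would prefer an equation that plays the role of the BPZ or Knizhnik–Zamolodchikov equation, with known coefficients and with the full correlator as a solution. Such equations are available for some cyclic orbifolds of minimal models [13], and they have been studied for abelian orbifolds in [14]. For the planar symmetric orbifold, a Fuchsian system with the right monodromy exists on general grounds. Korotkin's solution of quasi-permutation Riemann–Hilbert problems [15] generically expresses it through theta functions of the curve that parametrises the covers. To our knowledge, no formula in terms of the twists and weights has been given.

In this paper we give such a formula. Our results are the following.

1. Consider four single-cycle twisted primaries whose seed four-point function is a component of a Fuchsian system of rank $r$. This includes $r=1$ when one field is a bare twist, and $r=2$ when one field is degenerate at level two. Then every planar block is a component of a solution of
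$$\partial_u\Psi=\Big(\frac{A}{u}+\frac{B}{u-1}\Big)\Psi\ . \tag{1.2}$$
The constant matrices $A$ and $B$ have size $rH$. They are given by (4.8) and (4.11), after the substitution (5.5) if necessary. Their entries are affine-linear in the central charge, the weights and the seed residues, with rational coefficients. The covers provide a basis of solutions.

2. For bare twist fields with all $w_j\ge2$, and for $c$ outside a discrete set of rational values, the system is irreducible. The correlator then obeys no linear equation with rational coefficients of order less than $H$, and it is the only single-valued combination of solutions up to scale.

3. The blocks are covariant under the simultaneous reflections $w_j\to\frac12\sum_i w_i-w_j$ and $h_j\to\frac12\sum_i h_i-h_j$.

The idea is to multiply each block by the functions $x^lQ_k$, where $x$ is the cross-ratio on the cover and $Q_k$ are the coefficients of the denominator of the covering map. The $Q_k$ form an eigenvector of a tridiagonal matrix. Anything nonlinear in the covering data can therefore be replaced by a matrix acting on this vector. A partial fraction decomposition in $x$ then becomes the partial fraction decomposition (1.2) in $u$.

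Section 2 recalls the sum over covers and divides the twists into two ranges, which we call long and short. Sections 3 and 4 treat long twists. Section 5 reduces short twists to long ones. Section 6 deals with factorisation and uniqueness, Section 7 contains an example, and Section 8 lists some open problems. Three identities are proved in Appendix A.

## 2 The planar four-point function

### 2.1 The sum over covering maps

Let $\mathcal O_j$ be a primary in the sector of a cycle of length $w_j$. Its weight is

$$h_j=h^0_{w_j}+\frac{\Delta_j}{w_j}\ ,\qquad h^0_w=\frac{c(w^2-1)}{24w}\ , \tag{2.1}$$

where $c$ and $\Delta_j$ refer to the seed theory. We assume that $n$ is an integer and that $n\ge w_j$ for all four twists, since otherwise there is no planar contribution.

The fields sit at $z_1=0$, $z_2$, $z_3$ and $z_4=\infty$. A cover is a rational function $\Gamma$ of degree $n$ with

$$\Gamma(t)=z_j+a_j(t-t_j)^{w_j}+\cdots\quad (t\to t_j)\ ,\qquad \Gamma(t)=a_4t^{w_4}+\cdots\quad(t\to\infty)\ ,$$

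where $t_1=0$. From now on $i,j$ run over $1,2,3$ unless stated otherwise. We put $t_{ij}=t_i-t_j$, $z_{ij}=z_i-z_j$, $x=t_3/t_2$ and $u=z_3/z_2$. The symbol $\doteq$ means equality up to a non-zero constant.

The map has $d=n-w_4$ finite poles $\ell_m$, all simple, with residues $C_m$. Hence

$$\Gamma'=w_4a_4\frac{W}{Q^2}\ ,\qquad W=\prod_j(t-t_j)^{w_j-1}\ ,\qquad Q=\prod_{m=1}^d(t-\ell_m)=\sum_{k=0}^dQ_kt^k\ , \tag{2.2}$$

and

$$a_j\doteq a_4\,Q(t_j)^{-2}\prod_{i\ne j}t_{ji}^{\,w_i-1}\ . \tag{2.3}$$

Write $\Gamma=P/Q$. A cover is determined by the points $t_j$ and $z_j$. Indeed, for two such covers the polynomial $P^{(1)}Q^{(2)}-P^{(2)}Q^{(1)}$ has degree at most $n+d$, but has $w_1+w_2+w_3=n+d+2$ zeros.

We use two known results. The first is due to Liu and Osserman [8]: there are $H$ covers for each $u\neq0,1,\infty$, and analytic continuation in $u$ permutes them transitively.

The second is the covering space formula [1], in the form given in [6]. At $t_2=z_2=1$, the holomorphic contribution of a cover, which we call a block, is

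$$\mathcal G=a_4^{\,h_4-\frac{c}{24}(w_4-1)}\prod_ja_j^{-h_j+\frac c{24}(w_j-1)}\prod_mC_m^{-\frac c{12}}\;M(x)\ . \tag{2.4}$$

Here $M$ is a chiral four-point block of the seed theory. In [6] this is derived from null vectors when one field is a bare twist or is degenerate at level two. For four bare twists $M=1$, and the connected planar correlator is $G\doteq\sum_\Gamma|\mathcal G_\Gamma|^2$, with a constant determined in [6].

We take $M$ to be an $r$-component vector satisfying

$$\partial_xM=\Big(\frac{K_{13}}{x}+\frac{K_{23}}{x-1}\Big)M\ , \tag{2.5}$$

so that $\mathcal G$ also has $r$ components. For a bare twist at $z_3$ one has $r=1$ and $K_{13}=K_{23}=0$. When $t_2\neq1$ we include in $M$ the factor $t_2^{\Delta_4-\Delta_1-\Delta_2-\Delta_3}$. Then

$$\mathrm dM=\sum_{i<j}K_{ij}\,\mathrm d\log t_{ij}\;M\ ,\qquad K_{12}=\Delta_4-\Delta_1-\Delta_2-\Delta_3-K_{13}-K_{23}\ . \tag{2.6}$$

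### 2.2 A simpler form of the blocks

Introduce the $\mathfrak{sl}_2$ Gaudin master function (see e.g. [16])

$$\Phi=\prod_{m<m'}(\ell_m-\ell_{m'})^2\,\prod_mW(\ell_m)^{-1}\prod_{i<j}t_{ij}^{\frac12(w_i-1)(w_j-1)}\ . \tag{2.7}$$

We have $C_m=-w_4a_4W(\ell_m)/Q'(\ell_m)^2$ and $\prod_mW(\ell_m)=\pm\prod_jQ(t_j)^{w_j-1}$. Eliminating $Q(t_j)$ with (2.3) gives

$$\prod_mC_m\doteq\Phi^{-2}a_4^{-\frac12(w_4-1)}\prod_ja_j^{\frac12(w_j-1)}\ ,$$

and therefore

$$\mathcal G\doteq\Phi^{\frac c6}\,a_4^{h_4}\prod_ja_j^{-h_j}\,M\ . \tag{2.8}$$

Under $t\to\lambda t$ at fixed $z_j$, each of the four coefficients $a_j$ scales as $\lambda^{-w_j}$, while $\Phi$ has degree $\frac14\big[w_4^2-1-\sum_j(w_j^2-1)\big]$. By (2.1), the right-hand side of (2.8) is invariant. We may thus leave $t_2$ free and impose $w_4a_4=1$, which we do from now on.

### 2.3 The Heun equation

The residues of $W/Q^2$ vanish, so $Q''=Q'W'/W$ at every $\ell_m$. As in [2], it follows that $Q$ is a Heun polynomial:

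$$\mathcal LQ=qQ\ ,\qquad\mathcal L=s(t)\Big(\partial_t^2-\frac{W'}{W}\partial_t\Big)+nd\,t\ ,\qquad s(t)=t(t-t_2)(t-t_3)\ , \tag{2.9}$$

for some number $q$. Since $P'Q-PQ'=W$, the numerator $P$ solves the same equation. In terms of coefficients, (2.9) reads

$$\alpha_{k-1}Q_{k-1}+\beta_kQ_k+t_2t_3\,\gamma_{k+1}Q_{k+1}=qQ_k\ , \tag{2.10}$$

where

$$\alpha_k=(n-k)(d-k)\ ,\qquad\gamma_k=k(k-w_1)\ ,$$

$$\beta_k=k(w_1+w_3-1-k)\,t_2+k(w_1+w_2-1-k)\,t_3\ .$$

The vanishing of the residues also says that $\Phi$ is stationary in the $\ell_m$. Evaluating (2.9) at $t=t_3$, we obtain for $t_2=1$

$$\frac{\mathrm d\log\Phi}{\mathrm dx}=\frac{q-nd\,x}{x(x-1)}+\frac{w_3-1}{2}\Big(\frac{w_1-1}{x}+\frac{w_2-1}{x-1}\Big)\ . \tag{2.11}$$

### 2.4 Long and short twists

We call the twists *long* if $w_{\min}+w_{\max}\ge n+1$, and *short* otherwise. Crossing preserves the form of (1.2) and (2.5), so we may order the fields as we like. For long twists we put the largest one at infinity. Then

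$$w_1,\ w_2,\ w_3>d\ . \tag{2.12}$$

We assume (2.12) in Sections 3 and 4.

## 3 An explicit description of the covers

### 3.1 The cross-ratio as a ratio of polynomials

Start from $Q_d=1$ and $Q_{d+1}=0$, and solve (2.10) for $k=d,\dots,1$. This expresses $Q_k$ as a homogeneous polynomial of degree $d-k$ in $(t_2,t_3,q)$. The remaining equation, $k=0$, defines a projective plane curve of degree $d+1$,

$$\mathcal C:\qquad qQ_0-t_2t_3\gamma_1Q_1=0\ . \tag{3.1}$$

Every point of $\mathcal C$ with distinct $t_j$ gives a cover. The exponents of (2.9) at $t_j$ are $0$ and $w_j>d$, so $Q(t_j)\neq0$. The zeros of $Q$ are therefore ordinary points of the equation and are simple. Then $W/Q^2$ has no residues, and its integral is the required map.

The same recursion, started from $P_n=1/w_4$ and $P_{n+1}=0$, gives $P_n,\dots,P_{d+1}$ as homogeneous polynomials in $(t_2,t_3,q)$. The lower coefficients vanish because $P=O(t^{w_1})$.

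Now $P-z_jQ$ has a zero of order $w_j>d$ at $t_j$, and the $d$-th derivative of $Q$ is $d!$. Differentiating $d$ times gives

$$z_j=Z(t_j)\ ,\qquad Z(t)=\sum_{k=d+1}^n\binom kd P_k\,t^{k-d}\ . \tag{3.2}$$

Thus $z_2$ and $z_3$ are explicit homogeneous polynomials of degree $w_4$ in $(t_2,t_3,q)$.

### 3.2 The limit $x\to0$

Rescale to $t_2=1$, $t_3=x$. At $x=0$ the system (2.10) is triangular, with eigenvalues $k(w_1+w_3-1-k)$ for $k=0,\dots,d$. These are distinct by (2.12). Near $x=0$ the curve therefore consists of $d+1$ disjoint branches on which $q$ is analytic in $x$. We claim that on branch $k$

$$Q(0)\sim Q(x)\sim x^k\ ,\qquad Q(1)\sim z_2\sim1\ ,\qquad z_3\sim x^{\omega_k}\ ,\qquad\omega_k=w_1+w_3-1-2k\ , \tag{3.3}$$

where $\sim$ indicates the exact order in $x$.

At $x=0$ the downward recursion gives $Q_k\neq0$. The equations (2.10) with index $k'=0,\dots,k-1$ give successively $Q_{k'}\sim xQ_{k'+1}$, because $\gamma_{k'+1}\ne0$ and $q\ne\beta_{k'}$. Hence $x^{-k}Q(x\tau)$ tends to a polynomial $\hat Q(\tau)$ of degree $k$ with $\hat Q(0)\ne0$.

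The two limits of (2.9), at fixed $\tau$ and at fixed $t$, have exponents $0,w_3$ at $\tau=1$ and $0,w_2$ at $t=1$. So $\hat Q(1)\neq0$ and $Q(1)\neq0$. This proves the statements about $Q$.

For $z_2$ and $z_3$ we use an elementary fact. A non-constant rational function with no critical values other than $0$ and $\infty$ is a power of a Möbius map, so it vanishes at only one point.

The limit of $\Gamma(t)$ is a rational function that vanishes at $0$, and its finite critical values can only be attained at $0$ and $1$. It therefore cannot vanish at $1$, which shows $z_2\sim1$. The same argument applies to

$$\lim_{x\to0}x^{-\omega_k}\Gamma(x\tau)=\pm\int_0^\tau\mathrm d\tau\;\frac{\tau^{w_1-1}(\tau-1)^{w_3-1}}{\hat Q(\tau)^2}\ ,$$

and shows $z_3\sim x^{\omega_k}$.

Permuting the labels $1,2,3$ is a linear change of $(t_2,t_3,q)$. The analogues of (3.3) thus hold at $x=1$ and $x=\infty$, where $u\to1$ and $u\to\infty$ respectively. For distinct $t_j$, the elementary fact shows that $z_2$ and $z_3$ do not both vanish. They consequently have no common zero on $\mathcal C$, and $u$ has degree

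$$H=(d+1)w_4\ ,$$

in agreement with (1.1).

## 4 Differential equation in the physical cross-ratio

### 4.1 Moving a branch point

Let $D=\partial/\partial z_3$ at fixed $z_2$, so that $\partial_u=z_2D$. Its action on the covering data is a flow of Loewner type, familiar from the theory of Hurwitz spaces [17]. We derive the form that we need.

Write $D\Gamma=\xi\,\Gamma'$. Differentiating the local expansions of $\Gamma$ shows that the rational function $\xi$ has the following properties.

1. It is bounded at infinity and has no pole except at $t_3$.
2. It takes the value $-Dp$ at each of the points $p=t_1,t_2,\ell_m$. In particular $\xi(0)=0$.
3. Near $t_3$ it behaves as $\xi=Q^2/W-Dt_3+O(t-t_3)$.

Define

$$\langle\!\langle g\rangle\!\rangle=\mathop{\rm Res}_{y=t_3}\;g(y)\frac{Q(y)^2}{W(y)}\ .$$

The three properties give $\xi(t)=\langle\!\langle\frac1{t-y}+\frac1y\rangle\!\rangle$. For any two distinct points $p,p'$ among the $t_j$ and $\ell_m$, including $t_3$, we then have

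$$Dp=\Big\langle\!\!\Big\langle\frac1{y-p}-\frac1y\Big\rangle\!\!\Big\rangle\ ,\qquad D\log(p-p')=\Big\langle\!\!\Big\langle\frac1{(y-p)(y-p')}\Big\rangle\!\!\Big\rangle\ . \tag{4.1}$$

Integration by parts gives

$$\langle\!\langle g'\rangle\!\rangle=\langle\!\langle g\,(W'/W-2Q'/Q)\rangle\!\rangle\ . \tag{4.2}$$

Apply (4.1) to the products (2.3) and (2.7). Simplifying with (4.2) and (2.9) respectively, we find

$$D\log a_j=-\Big\langle\!\!\Big\langle\frac{w_j}{(y-t_j)^2}\Big\rangle\!\!\Big\rangle\ ,\qquad D\log\Phi=\Big\langle\!\!\Big\langle\frac{q-nd\,y}{s(y)}+\sum_{i<j}\frac{(w_i-1)(w_j-1)}{2(y-t_i)(y-t_j)}\Big\rangle\!\!\Big\rangle\ .$$

Together with (2.6) and (2.8), this gives

$$D\mathcal G=\Big\langle\!\!\Big\langle T(y)+\frac{c\,q}{6s(y)}\Big\rangle\!\!\Big\rangle\,\mathcal G\ , \tag{4.3}$$

where

$$T(y)=\sum_j\frac{w_jh_j}{(y-t_j)^2}+\sum_{i<j}\frac{K_{ij}+\frac c{12}(w_i-1)(w_j-1)}{(y-t_i)(y-t_j)}-\frac{c\,nd\,y}{6s(y)}\ .$$

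For a bare twist at $z_3$, equation (4.3) is the null-vector equation of [6] in our variables.

The motion of the poles in (4.1) gives

$$DQ(t)=\Big\langle\!\!\Big\langle\frac{Q(t)\,yQ'(y)/Q(y)-tQ'(t)}{y(y-t)}\Big\rangle\!\!\Big\rangle\ .$$

Expanding in $t$ and removing $Q'/Q$ with (4.2), we obtain

$$DQ_k=\sum_{k'}\langle\!\langle S_{kk'}\rangle\!\rangle\,Q_{k'}\ ,\qquad S_{kk'}(y)=\frac{yW'(y)/W(y)+k+1-3k'}{2\,y^{k-k'+2}}\quad(k'\le k)\ , \tag{4.4}$$

with $S_{kk'}=0$ for $k'>k$.

### 4.2 Turning the flow into a linear system

Let $e$ be the column vector with entries $e_k=t_2^kQ_k$, $k=0,\dots,d$. Equation (2.10) says that $\mathsf q\,e=q\,e$, where $\mathsf q$ is the tridiagonal matrix

$$\mathsf q_{k,k-1}=\alpha_{k-1}t_2\ ,\qquad\mathsf q_{kk}=\beta_k\ ,\qquad\mathsf q_{k,k+1}=\gamma_{k+1}t_3\ . \tag{4.5}$$

Let $\mathsf Q(y)$ and $\mathsf Z_j$ be the matrices obtained by substituting $\mathsf q$ for $q$ in the polynomials $Q(y)$ and $Z(t_j)$ of Section 3.1. They are explicit polynomials in $t_2,t_3$, and for every cover

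$$\mathsf Q(y)\,e=Q(y)\,e\ ,\qquad \mathsf Z_j\,e=z_j\,e\ .$$

The unknown of our system is

$$\Psi=(\Psi_0,\dots,\Psi_{w_4-1})\ ,\qquad\Psi_l=x^l\,t_2^{-d}\;e\otimes\mathcal G\ . \tag{4.6}$$

It has $rH$ components. Its entry with $l=0$ and $k=d$ is the block $\mathcal G$ itself.

By (4.1), (4.3) and (4.4), the coefficients in $D\Psi_l$ are polynomials in $q$. We may replace $q$ by $\mathsf q$ in them, and find

$$D\Psi_l=x^l\,\mathsf N_l\,\Psi_0\ , \tag{4.7}$$

where

$$\begin{aligned}\mathsf N_l&=\mathop{\rm Res}_{y=t_3}\;\frac{\mathsf T_l(y)\,\mathsf Q(y)^2}{W(y)}\ ,\\ (\mathsf T_l)_{kk'}&=\delta_{kk'}\Big(T(y)+\frac{l}{y(y-t_3)}+\frac{k-d-l}{y(y-t_2)}\Big)+\frac{c\,\mathsf q_{kk'}}{6s(y)}+t_2^{k-k'}S_{kk'}(y)\ .\end{aligned} \tag{4.8}$$

The matrix $\mathsf N_l$ is homogeneous of degree $-w_4$ in $(t_2,t_3)$. Its only denominators are powers of $t_3$ and $t_3-t_2$.

Multiplying (4.7) by $z_2$ gives $\partial_u\Psi_l=x^l\mathsf N_l\mathsf Z_2\Psi_0$. The product $\mathsf N_l\mathsf Z_2$ has degree zero, so we may now put $t_2=1$ and $t_3=x$ in all matrices.

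Since $\mathsf N_l$ has no pole at $t_2=0$, it decays as $x^{-w_4}$ at large $x$. For $l<w_4$, the matrix $x^l\mathsf N_l$ is therefore the sum of its polar parts at $x=0$ and $x=1$:

$$x^l\mathsf N_l=[x^l\mathsf N_l]_0+[x^l\mathsf N_l]_1\ . \tag{4.9}$$

Using $z_2=z_3/u$ in the first term and $z_2=(z_3-z_2)/(u-1)$ in the second, we arrive at

$$\partial_u\Psi_l=\Big(\frac{[x^l\mathsf N_l]_0\,\mathsf Z_3}{u}+\frac{[x^l\mathsf N_l]_1\,(\mathsf Z_3-\mathsf Z_2)}{u-1}\Big)\Psi_0\ . \tag{4.10}$$

### 4.3 Constructing the residue matrices

We now show that both numerators in (4.10) are polynomials in $x$.

On each branch near $x=0$ we have $u\sim x^{\omega_k}$, so $u\partial_u$ is a regular function times $x\partial_x$. The vector $e$ is regular there. By (2.8), $\mathcal G$ is $M$ times a product of powers of meromorphic functions of $x$. By (2.5), $u\partial_u\mathcal G$ is then a regular matrix times $\mathcal G$.

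Now $u\partial_u\Psi_l=x^l\mathsf N_l\mathsf Z_3\Psi_0$ holds for every solution $M$. Hence $x^l\mathsf N_l\mathsf Z_3(e\otimes v)$ is regular at $x=0$, for every constant vector $v$ and on every branch.

The vectors $e$ on the $d+1$ branches belong to distinct eigenvalues of $\mathsf q$, so they remain a basis at $x=0$. Thus the matrix $x^l\mathsf N_l\mathsf Z_3$ is regular there, and by (4.9) so is $[x^l\mathsf N_l]_0\mathsf Z_3$. The latter has no other finite pole and grows at most as $x^{w_4-1}$. The same argument applies at $x=1$.

We can therefore define constant matrices $A_{ll'}$ and $B_{ll'}$, each of size $r(d+1)$, by

$$\boxed{\;[x^l\mathsf N_l]_0\,\mathsf Z_3=\sum_{l'=0}^{w_4-1}A_{ll'}\,x^{l'}\ ,\qquad[x^l\mathsf N_l]_1\,(\mathsf Z_3-\mathsf Z_2)=\sum_{l'=0}^{w_4-1}B_{ll'}\,x^{l'}\;} \tag{4.11}$$

Since $x^{l'}\Psi_0=\Psi_{l'}$, equation (4.10) becomes (1.2) with the block matrices $A=(A_{ll'})$ and $B=(B_{ll'})$. The parameters $c$, $h_j$ and $K_{ij}$ enter only through $\mathsf T_l$, so the entries are affine-linear in them.

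### 4.4 Completeness of the solutions

Every cover satisfies $(\mathsf Z_3-u\mathsf Z_2)e=0$. This matrix is a polynomial in $x$ of degree $w_4$. Its leading coefficient is $\mathsf Z_3$ evaluated at $t_2=0$, $t_3=1$. The eigenvalues of that coefficient are the values of $z_3$ at the collision $t_2=t_1$, which are non-zero by Section 3.2.

We can thus solve for $x^{w_4}e$ in terms of $e,xe,\dots,x^{w_4-1}e$. The vector $(e,xe,\dots,x^{w_4-1}e)$ is then an eigenvector, with eigenvalue $x$, of a companion matrix that depends only on $u$.

By Section 2.1, the $H$ covers with a given $u$ have distinct values of $x$. Their vectors are therefore independent. Letting $M$ run over a basis of solutions of (2.5) gives a basis of solutions of (1.2).

## 5 Short twists and Regge symmetry

For all four labels, put

$$\tilde w_j=\nu-w_j\ ,\qquad\nu=n+1\ . \tag{5.1}$$

This involution preserves $n$ and takes short twists to long twists. It has the form of the Regge symmetry of $6j$-symbols. Such reflections are known to act on the Heun and Painlevé VI equations through Euler transforms [18, 19], which suggests the following construction.

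### 5.1 The dual cover

Let $\Gamma=P/Q$ be a cover with arbitrary twists $w$. Define

$$Y_j(t)=\mathop{\rm Res}_{y=t_j}\;Q(y)\mu(y)(y-t)^n\ ,\qquad Y_4=\sum_jz_jY_j\ ,\qquad\mu(y)=\prod_j(y-t_j)^{-w_j}\ . \tag{5.2}$$

These polynomials of degree at most $n$ have three properties.

1. $Y_j$ has a zero of order exactly $\tilde w_j$ at $t_j$. Its leading coefficient there is a non-zero constant times $Q(t_j)\prod_{i\neq j}t_{ji}^{-w_i}$.
2. $Y_1+Y_2+Y_3=0$, because the integrand decays as $y^{-2}$.
3. $Y_4$ has degree $n-\tilde w_4$, with constant leading coefficient. Indeed, $(P-z_jQ)\mu$ is regular at $t_j$, so $Y_4$ is the coefficient of $1/y$ at infinity in $P\mu\,(y-t)^n$.

For $\{j,j',j''\}=\{1,2,3\}$, property 2 shows that

$$\tilde\Gamma=z_j-z_{jj'}z_{jj''}\frac{Y_j}{Y_4} \tag{5.3}$$

does not depend on $j$.

The $Y_j$ are not all proportional, since $\tilde w_1+\tilde w_2+\tilde w_3>n$. Hence the Wronskian of $Y_1$ and $Y_4$ is non-zero. It is divisible by $\prod_j(t-t_j)^{\tilde w_j-1}$, and its degree is at most $2n-\tilde w_4-1$, which is the degree of this product. The two therefore agree up to a constant.

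It follows that $Y_1$ has degree $n$, that $Y_4(t_j)\neq0$, and that $Y_1$ and $Y_4$ are coprime. So $\tilde\Gamma$ is a cover with twists $\tilde w$ and with the same points $t_j$ and $z_j$. The construction works in both directions, and covers are determined by these points. It is therefore a bijection that preserves $x$ and $u$.

### 5.2 The dual blocks

Let $\tilde{\mathcal G}$ be a block with short twists $\tilde w_j$, the smallest of them at infinity, and with data $\tilde h_j$, $\tilde\Delta_j$, $\tilde M$, $\tilde K_{ij}$. The dual twists $w_j$ satisfy (2.12). In Appendix A we prove

$$\tilde a_j\doteq\frac{(z_{jj'}z_{jj''})^2}{\tilde a_4\,a_j\,(t_{jj'}t_{jj''})^{\nu}}\ ,\qquad\tilde a_4^2\doteq\frac{1}{a_1a_2a_3}\prod_{i<j}\frac{z_{ij}^2}{t_{ij}^{w_i+w_j}}\ ,\qquad\tilde\Phi\doteq\Phi\prod_{i<j}t_{ij}^{\frac\nu2(w_i+w_j-\nu)}\ . \tag{5.4}$$

Define dual weights for all four labels, and dual residues, by

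$$h_j=\tfrac12(\tilde h_1+\tilde h_2+\tilde h_3+\tilde h_4)-\tilde h_j\ ,\qquad K_{ij}=\tilde K_{ij}+\tilde\Delta_i+\tilde\Delta_j-\Delta_i-\Delta_j\ , \tag{5.5}$$

where $\Delta_j$ is given by (2.1). Explicitly,

$$\tilde\Delta_j-\Delta_j=\nu\tilde h_j-\tfrac12w_j(\tilde h_1+\tilde h_2+\tilde h_3+\tilde h_4)+\tfrac c{24}\nu(2w_j-\nu)\ .$$

Inserting (5.4) into (2.8) gives

$$\tilde{\mathcal G}\doteq\prod_{i<j}z_{ij}^{\,h_i+h_j-\tilde h_i-\tilde h_j}\;\Phi^{\frac c6}\prod_ja_j^{-h_j}\,M\ ,\qquad M=\prod_{i<j}t_{ij}^{\tilde\Delta_i+\tilde\Delta_j-\Delta_i-\Delta_j}\,\tilde M\ .$$

The four $\Delta_j$ have the same sum as the four $\tilde\Delta_j$, so this $M$ obeys (2.6) with the residues (5.5). At $z_2=1$ we obtain the Regge symmetry

$$\tilde{\mathcal G}\doteq u^{\,h_1+h_3-\tilde h_1-\tilde h_3}\,(u-1)^{h_2+h_3-\tilde h_2-\tilde h_3}\;\mathcal G\ . \tag{5.6}$$

Section 4 placed no restriction on the weights or on $K_{13},K_{23}$, so it applies to $\mathcal G$. The system for $\tilde{\mathcal G}$ follows by adding the two exponents in (5.6) to $A$ and $B$. This establishes (1.2) for all twists.

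## 6 Factorisation and uniqueness

### 6.1 The exchanged fields

Take long twists and $r=1$, and write $K_{13}=\Delta-\Delta_1-\Delta_3$. On branch $k$, with $\omega=\omega_k$, equations (2.3), (2.11) and (3.3) give

$$\Phi\sim x^{\frac14(\omega^2+1-w_1^2-w_3^2)}\ ,\qquad a_1\sim x^{\omega-w_1}\ ,\qquad a_2\sim1\ ,\qquad a_3\sim x^{\omega-w_3}\ .$$

The branch carries $\omega_k$ of the covers, and on each of them

$$\mathcal G\sim u^{\rho_k}\ ,\qquad\rho_k=h^0_{\omega_k}+\frac\Delta{\omega_k}-h_1-h_3\ . \tag{6.1}$$

The number of remaining covers is

$$H-\sum_{k=0}^d\omega_k=(d+1)(n+1-w_1-w_3)\ . \tag{6.2}$$

On these the $t_j$ stay distinct as $u\to0$, so $\mathcal G$ has a finite non-zero limit. They describe the exchange of a double cycle with lengths $w_1$ and $w_3$. Such factorisations appear in the classification of [8], and must be added to the single-cycle channels considered in [6].

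For short twists, (5.6) gives the same single-cycle channels. The remaining covers then exchange the weight $\tilde h_2+\tilde h_4$.

These data determine the spectrum of $A$. Let $U$ be the span of the functions $x^lQ_k$ at $t_2=1$, and put $\nabla\phi=z_2^{-1}\mathcal G^{-1}\partial_u(\phi\,\mathcal G)$. By (4.11), $A$ acts on $U$ as

$$\phi\longmapsto z_3[\nabla\phi]_0\ ,$$

where the polar part is taken in the basis $Q_k$.

Map $\phi$ to its Taylor expansions modulo $x^{\omega_k}$ on the $d+1$ branches. This map is onto, since $z_3[g/z_3]_0\in U$ has any prescribed expansions $g$. If $\phi$ lies in its kernel, then $\nabla\phi$ is regular on every branch, so $A$ annihilates $\phi$.

On the quotient, $A$ acts as $z_3\nabla=u\partial_u+u\partial_u\log\mathcal G$, which is triangular in powers of $x$. The eigenvalues of $A$ are thus

$$\rho_k+\frac{p}{\omega_k}\ ,\qquad k=0,\dots,d\ ,\quad p=0,\dots,\omega_k-1\ , \tag{6.3}$$

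together with $0$, repeated (6.2) times. A series solution $\Psi=\sum_{p\ge0}\psi_pu^{\rho+p}$ obeys the two-term recursion

$$(\rho+p-A)\,\psi_p=(\rho+p-1-A-B)\,\psi_{p-1}\ . \tag{6.4}$$

### 6.2 Irreducibility

Now take four bare twist fields, long or short, all of length at least two, and let $c$ be real.

Consider the loops in the $u$-plane that permute none of the covers. They form a normal subgroup of the fundamental group, which acts on each solution $\Psi_\Gamma$ by a character. Since monodromy is transitive on the covers, the system is irreducible if these $H$ characters are distinct.

Group the covers according to their character. Monodromy permutes the groups transitively, so they have a common size $\delta$, which divides $H$. We show that $\delta=1$.

The $H!$-th power of a loop around $0$, $1$ or $\infty$ permutes no covers. The exponents of two blocks in the same group therefore differ by an element of $\frac1{H!}\mathbb Z$. By Section 6.1, this difference is $c$ times one of finitely many rational numbers. For $c$ outside a discrete set of rational values, it must vanish.

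The weights $h^0_{\omega_k}$ are distinct from one another. They also differ from the weight of the double cycle. Indeed, in both the long and the short case its lengths $w,w'\geq2$ satisfy $\omega_k\le w+w'-1$, so

$$\omega_k-\frac1{\omega_k}<w+w'-1\le w-\frac1w+w'-\frac1{w'}\ .$$

The $\omega_k$ covers on a branch thus form a union of groups. Hence $\delta$ divides every $\omega_k$, in each of the three channels.

In terms of the long twists, the three values of $\omega_0$ add up to $2n+2d+1$, so $\delta$ divides this odd number. If $d\ge1$, then $\delta$ also divides $\omega_0-\omega_1=2$. If $d=0$, it also divides $H=n$. In both cases $\delta=1$.

### 6.3 Fixing the correlator

Assume that $c$ is not one of the exceptional values. The solutions whose $\mathcal G$-component vanishes identically form a proper invariant subspace, which must be zero. The $H$ blocks $\mathcal G_\Gamma$ are therefore linearly independent.

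A linear differential operator in $u$ that annihilates $G\doteq\sum_\Gamma|\mathcal G_\Gamma|^2$ must then annihilate each block. Its order is at least $H$, so the rank of (1.2) is optimal.

By Schur's lemma, the monodromy invariant sesquilinear form on the solutions is unique up to scale. Thus (1.2) and single-valuedness determine $G$ up to the constant that was fixed by factorisation in [6]. Since $G$ is continuous in $c$, its values at the exceptional central charges follow as limits.

## 7 An example: four fields of twist two

For $w_j=2$ we have $n=3$, $d=1$ and $H=4$. Put $t_2=1$ and $Q=t-\ell$. The recursion (2.10) gives $q=2(1+x)-3\ell$ and $Z(t)=\frac32t^2-qt$. The curve and the branch points are

$$3\ell^2-2(1+x)\ell+x=0\ ,\qquad z_2=3\ell-\tfrac12-2x\ ,\qquad z_3=x\big(3\ell-2-\tfrac x2\big)\ . \tag{7.1}$$

For bare twists, with $\epsilon=c/72$, the residue (4.3) is

$$D\log\mathcal G=\epsilon\Big(\frac4x+\frac2{x^2}-\frac{4\ell}{x^3}\Big)+\epsilon\Big(\frac4{1-x}+\frac2{(1-x)^2}-\frac{4(1-\ell)}{(1-x)^3}\Big)\ .$$

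Multiply the first term by $z_3$ and the second by $z_3-z_2$, and reduce with (7.1). The poles cancel and leave $\epsilon(-9-2x+12\ell)$ and $\epsilon(1+2x-12\ell)$. These are the first rows of $A$ and $B$.

In the basis $\Psi=(1,x,\ell,x\ell)^{\mathsf T}\mathcal G$, which differs from (4.6) by ordering and signs, the full matrices are

$$A=\begin{pmatrix}0&0&0&0\\0&1&0&-1\\0&-\frac16&0&\frac13\\0&\frac29&0&0\end{pmatrix}+\epsilon\begin{pmatrix}-9&-2&12&0\\0&-1&0&0\\0&-4&-1&6\\0&0&0&-1\end{pmatrix}\ ,$$

$$B=\begin{pmatrix}0&0&0&0\\0&0&-1&1\\-\frac16&\frac16&\frac13&-\frac13\\\frac1{18}&-\frac1{18}&-\frac23&\frac23\end{pmatrix}+\epsilon\begin{pmatrix}1&2&-12&0\\2&1&-12&0\\0&4&-7&-6\\0&4&-6&-7\end{pmatrix}\ .$$

The eigenvalues of $A$ are $-\frac c8$ and $-\frac c{72}+\{0,\frac13,\frac23\}$. They correspond to the identity and to twist three, as predicted by (6.3).

In this case the curve is rational, and the system can be checked by inserting the solution of [6],

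$$x=\frac{\ell(3\ell-2)}{2\ell-1}\ ,\qquad u=\frac{\ell(3\ell-2)^3}{2\ell-1}\ ,\qquad\mathcal G\doteq\big[\ell^3(\ell-1)^3(3\ell-2)(3\ell-1)\big]^{-\frac c{24}}\ .$$

For four fields of twist three, $u$ has degree nine and ramification $(5,3,1)$ over each of $0,1,\infty$. The curve then has genus one and no such parametrisation exists, while (4.11) still involves only $3\times3$ matrices.

## 8 Discussion

### 8.1 Summary

We have replaced the equations of [6], one for each covering map, by a single Fuchsian system in the physical cross-ratio. Its residues are obtained from a tridiagonal matrix by matrix multiplication and extraction of Laurent coefficients. The result holds for all four twists and for every seed correlator that obeys a Fuchsian system. For bare twists and generic $c$, the rank is minimal and single-valuedness performs the sum over covers.

### 8.2 Future directions

**Special central charges.** The system holds for every $c$, but we have proved irreducibility only outside a discrete set. This set can contain values of physical interest, and it would be useful to know how the system decomposes there.

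**More points and higher genus.** The flow (4.1) extends to any number of insertions. The decomposition (4.9), however, relies on there being a single cross-ratio, and Section 3 relies on the cover being a sphere. We have not obtained a closed system beyond the planar four-point function.

**Conformal perturbation theory.** The integrated correlators of [12] were computed through a rational parametrisation. The recursion (6.4) may allow similar computations when none is available.

## A Identities for the dual covering map

We prove the three relations (5.4). The twists $w_j$ satisfy (2.12).

### A.1 The coefficients at finite points

The monic denominator of $\tilde\Gamma$ is $\tilde Q\doteq Y_4$. By (5.3) and property 1 of Section 5.1,

$$\tilde a_j\,\tilde Q(t_j)\doteq z_{jj'}z_{jj''}\,Q(t_j)\prod_{i\ne j}t_{ji}^{-w_i}\ .$$

Square this, and eliminate $Q(t_j)^2$ and $\tilde Q(t_j)^2$ with (2.3). The resulting power of $t_{ji}$ is $(w_i-1)-2w_i-(\tilde w_i-1)=-\nu$. This is the first relation.

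### A.2 The coefficient at infinity

Let $R_j=\mathop{\rm Res}_{y=t_j}Q\mu$. Up to a common sign, this is the coefficient of $t^n$ in $Y_j$. Properties 2 and 3 give $\sum_jR_j=\sum_jz_jR_j=0$. Hence, for some $\kappa$,

$$(R_1,R_2,R_3)=\kappa\,(z_{23},z_{31},z_{12})\ ,\qquad\tilde a_4\doteq\kappa\,z_{12}z_{13}z_{23}\ .$$

By (2.3), the second relation follows from

$$\kappa\doteq\prod_jQ(t_j)\prod_{i<j}t_{ij}^{1-w_i-w_j}\ . \tag{A.1}$$

Both sides are homogeneous of degree $-n-1-w_4$. The ratio of the left side to the right side is thus a rational function on $\mathcal C$. The curve is irreducible by [8], and $\kappa\neq0$ because $Y_1$ has degree $n$. It suffices to show that the ratio has no poles.

If the $t_j$ are distinct, then $Q(t_j)\neq0$ and some $z_{ij}\ne0$, so there is no pole. By symmetry, it remains to consider branch $k$ at $x=0$. There (3.3) shows that $z_{12}\sim1$ and that the right side of (A.1) has order $x^{-\omega_k}$. We must prove $R_3=O(x^{-\omega_k})$.

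Since $\mathcal L=\mu^{-1}\partial\,W^{-1}\partial+nd\,t$, it is symmetric for the bilinear form

$$(g_1,g_2)=\mathop{\rm Res}_{y=t_3}\;g_1g_2\,\mu\ .$$

The eigenpolynomials $Q^{(k')}$ of different branches are therefore orthogonal. They remain a basis of the polynomials of degree at most $d$ at $x=0$. So $1=\sum_{k'}b_{k'}Q^{(k')}$ with bounded coefficients, and

$$R_3=(Q^{(k)},1)=b_k\,(Q^{(k)},Q^{(k)})\ .$$

Substituting $y=x\tau$ and using $Q^{(k)}(x\tau)=O(x^k)$ gives $R_3=O(x^{2k+1-w_1-w_3})=O(x^{-\omega_k})$, as required.

### A.3 The master function

At infinity,

$$w_4P\mu=y^{-d-2}\Big(1+\frac{\chi}{y}+\cdots\Big)\ ,\qquad\chi=w_4P_{n-1}+w_2t_2+w_3t_3\ .$$

By property 3, $\tilde Q$ has degree $\tilde d=w_4-1$ and subleading coefficient $-\chi\,(w_4-1)/(d+2)$.

For the dual twists, $\tilde\alpha_{\tilde d-1}=d+2$ and $\tilde\beta_{\tilde d}=(w_4-1)(w_2t_2+w_3t_3)$. The top equations of (2.10) for $\tilde Q$ and for $P$ then give

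$$\tilde q=\tilde\beta_{\tilde d}-(w_4-1)\chi=(1-w_4)\,w_4P_{n-1}=q-\beta_n\ .$$

Put $\eta_{ij}=\nu-w_i-w_j$ and $t_2=1$. Then

$$\frac{\tilde q-q-n(\tilde d-d)x}{x(x-1)}=-n\Big(\frac{\eta_{13}}x+\frac{\eta_{23}}{x-1}\Big)\ ,$$

and

$$(\tilde w_i-1)(\tilde w_j-1)-(w_i-1)(w_j-1)=(n-1)\,\eta_{ij}\ .$$

Subtracting the two versions of (2.11), we find

$$\frac{\mathrm d}{\mathrm dx}\log\frac{\tilde\Phi}{\Phi}=-\frac\nu2\Big(\frac{\eta_{13}}{x}+\frac{\eta_{23}}{x-1}\Big)\ .$$

Integrating, and restoring $t_{12}$ by homogeneity, gives the third relation.
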